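\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\n}{\mathrm{n}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dens}{\mathrm{dens}_\Lambda}
\newcommand{\Veff}{V_{\mathrm{eff}}}

\title{Equivariant Bohr-Sommerfeld asymptotics\\
without the Szeg\"{o} kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $L$ be a Hermitian holomorphic line bundle over a complex
projective manifold $M$ of dimension $\n$, and assume that its
curvature is $-2i\omega$ for a K\"{a}hler form $\omega$. Write
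$\pi:X\to M$ for the unit circle bundle of $L^*$ and $\alpha$ for
the connection form, so that $d\alpha=2\,\pi^*\omega$. Sections of
$L^{\otimes k}$ will be regarded as functions on $X$ with
$s(h\cdot x)=h^k s(x)$ for $h\in S^1$. The holomorphic ones form the
space $\mathcal{H}_k$. We give $M$ the metric $\omega(\cdot,J\cdot)$,
and set $(s,s')=\int_M s\,\overline{s'}\,dV$ with
$dV=\omega^{\n}/\n!$. These are the normalizations of \cite{sz},
in which the constants of \cite{dp} are computed.

Consider a compact Legendrian submanifold $\Lambda\subseteq X$ with a
smooth half-density $\lambda=f_\lambda\,\dens^{(1/2)}$, where $\dens$
is the Riemannian density. Following Borthwick, Paul and Uribe
\cite{bpu}, one quantizes $(\Lambda,\lambda)$ by projecting the
associated delta function to $\mathcal{H}_k$. The result is the unique
$u_k\in\mathcal{H}_k$ such that
\begin{equation}\label{eqn:def-uk}
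(s,u_k)=\int_\Lambda s\,\overline{f_\lambda}\;\dens
\qquad\text{for all } s\in\mathcal{H}_k .
\end{equation}

Now let a compact connected Lie group $G$ of dimension $\g$ act
holomorphically on $M$, with a unitary holomorphic lift to $L$. The
moment map $\Phi:M\to\mathfrak{g}^*$ of the lift has components
$\Phi^\xi=\alpha(\xi_X)$; here $\xi_X$ and $\xi_M$ are the vector
fields generated by $\xi\in\mathfrak{g}$. Let $V_\varpi$ be an
irreducible representation of $G$, with character $\chi_\varpi$. The
$\varpi$-isotypical component of $u_k$ is
\begin{equation}\label{eqn:def-ukw}
u_{k,\varpi}(x)=\dim(V_\varpi)\int_G\chi_\varpi(g)\,u_k(g\cdot x)\,dg,
\end{equation}
where $dg$ is the Haar measure of mass one. Put
$X'=(\Phi\circ\pi)^{-1}(0)$ and $\Lambda'=\Lambda\cap X'$. Assuming
that $0$ is a regular value of $\Phi$ and that $\Lambda$ is transversal
to $X'$, Debernardi and Paoletti determined the scaling asymptotics of
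$u_{k,\varpi}$ (\cite{dp}, Theorem 1.1). The aim of this article is to
give a short and elementary proof of their theorem.

The argument in \cite{dp} applies the parametrix of Boutet de Monvel
and Sj\"{o}strand \cite{bs} to a Fourier integral representation of the
delta function. It involves wave front sets, cut-offs at scale
$k^{-1/3}$ and complex stationary phase. Paoletti \cite{p-note} later
gave a shorter treatment of the action-free case, starting from the
scaling expansion of the Szeg\"{o} kernel in \cite{sz}, and noted that
the equivariant kernel expansion of \cite{p-eq} plays the same role
when a group acts. Ioos \cite{ioos} studied isotropic states through the
off-diagonal expansion of the Bergman kernel, and pointed to \cite{mz}
for their invariant parts. Tiba \cite{t1}, \cite{t2} starts from the
kernel expansion in \cite{bbs}. Thus each of these treatments takes a
complete asymptotic expansion of a reproducing kernel as its input.

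No information on the kernel is needed here. We write down a section
with Gaussian decay away from $\pi(\Lambda)$, and check that it
satisfies (\ref{eqn:def-uk}) approximately. The check rests on one
observation: by Stokes' theorem, the integral of a holomorphic form
does not change when a totally real cycle is displaced. It follows that
the pairing with a holomorphic section can be expanded by Taylor's
formula without ever differentiating that section (Lemma
\ref{lem:pairing}). H\"{o}rmander's $L^2$ estimate, the only substantial
result that we quote, then shows that our section is close to $u_k$.
After this, (\ref{eqn:def-ukw}) is a Gaussian integral over
$\mathfrak{g}$.

Several ingredients are borrowed. The Gaussian sections are the
Lagrangian sections of Charles \cite{ch}, and the same phase is used in
\cite{t1}, \cite{t2}. The combination of almost holomorphic extension,
$L^2$ estimates and a pointwise bound goes back to H\"{o}rmander and
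Wermer \cite{hw}; see also \cite{be}. Displacing a totally real cycle
by Stokes' theorem is the device of Baouendi and Treves \cite{bt}. The
plan of verifying a reproducing identity locally and then correcting by
$L^2$ estimates is the one followed for the Bergman kernel in
\cite{bbs}. Our contribution is to apply that plan directly to
(\ref{eqn:def-uk}), by means of Lemma \ref{lem:pairing}. The method
uses the integrability of $J$, which is part of the hypotheses of the
theorem; it does not address the almost complex extension mentioned in
\cite{dp}.

To state the theorem we need some notation. Horizontal vectors at
$x\in X$ are identified with vectors in $T_{\pi(x)}M$. Given a
Heisenberg chart $(\theta,z)$ centered at $x$ (\cite{sz}, \S 1.2), and
a small $w\in T_{\pi(x)}M\cong\C^{\n}$, the point with coordinates
$(0,w)$ is denoted by $x+w$. In such a chart
$\alpha=d\theta+p\,dq-q\,dp+O(\|z\|^2)$, where $z=p+iq$. All we shall
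use is that the map $w\mapsto x+w$ is smooth, that its differential at
$0$ is the horizontal lift, and that
\begin{equation}\label{eqn:heis}
\int_{\{x+tw\,:\,0\le t\le1\}}\alpha=O(\|w\|^3).
\end{equation}

\begin{defn}\label{defn:main}
Let $x\in\Lambda'$ and $m=\pi(x)$. Lemma \ref{lem:geometry} below
justifies the assertions made here.
\begin{description}
\item[i):] $\mathfrak{g}_M(m)$ is the tangent space to the orbit
$G\cdot m$, $\Veff(m)$ is the volume of this orbit, and $G_m$ is the
finite stabilizer of $m$.
\item[ii):] $T_mM$ is the direct sum of
\begin{align*}
\tilde T_{\Lambda'}(x)&=T_x\Lambda'\oplus\mathfrak{g}_M(m),\\
\tilde N_\Lambda(x)&=\big(T_x\Lambda+\mathfrak{g}_M(m)\big)^\perp
\oplus\big(T_x\Lambda\cap(T_x\Lambda')^\perp\big).
\end{align*}
The component of $w\in T_mM$ in $\tilde N_\Lambda(x)$ is denoted by
$w'$.
\item[iii):] Identify $T_mM$ unitarily with $\C^{\n}$ so that
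$T_x\Lambda=i\R^{\n}$, and write $w=p_w+iq_w$. An orthonormal basis of
$\mathfrak{g}_M(m)$ identifies $\mathfrak{g}$ with $\R^{\g}$, and then
$\xi_M(m)=R\xi+iTR\xi$ for real matrices $R$ and $T$, with $R$ of rank
$\g$. The matrix $A=R^tR+iR^tTR$ is symmetric, with positive definite
real part. We set
\begin{equation}\label{eqn:XiQ}
\Xi_\Lambda(x)=\frac{\det(A)^{-1/2}}{\Veff(m)},\qquad
Q_x(w)=p_w\cdot w-(R^tw)\cdot A^{-1}R^tw .
\end{equation}
The dot is the complex bilinear product, and $\det^{-1/2}$ is the
continuous branch that is positive on real matrices.
\end{description}
\end{defn}

The choices in iii) are unique up to real orthogonal matrices, which
leave (\ref{eqn:XiQ}) unchanged, and locally they can be made smoothly
in $x$. Hence $\Xi_\Lambda$ and $Q$ are well defined and smooth on
$\Lambda'$.

\begin{thm}[Debernardi and Paoletti]\label{thm:main}
Assume that $0$ is a regular value of $\Phi$ and that $\Lambda$ is
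transversal to $X'$. Fix $\lambda$ and $\varpi$.
\begin{description}
\item[i):] If $x\notin(S^1\times G)\cdot\Lambda'$, then
$u_{k,\varpi}(x)=O(k^{-\infty})$.
\item[ii):] There are a positive definite metric $S$ on
$\tilde N_\Lambda$ and a real quadratic form $P$ on the horizontal
bundle over $\Lambda'$, determined by
$$S_y(w',w')+iP_y(w,w)=Q_y(w)\qquad(y\in\Lambda'),$$
with the following property. Let $x\in(S^1\times G)\cdot\Lambda'$. Only
finitely many elements $(h_j,g_j)\in S^1\times G$, $1\le j\le r_x$,
carry $x$ into $\Lambda$. Put $x_j=(h_j,g_j)\cdot x$ and
$w_j=d_x(h_j,g_j)(w)$. Then there are polynomials $c_{jl}$ on the real
vector space $T_{\pi(x)}M$ such that, for every $N$ and uniformly for
bounded $w$,
\begin{align*}
u_{k,\varpi}\Big(x+\frac{w}{\sqrt k}\Big)
={}&k^{(\n-\g)/2}\sum_{j=1}^{r_x}h_j^{-k}\,
e^{-S_{x_j}(w_j',w_j')-iP_{x_j}(w_j,w_j)}
\sum_{l=0}^{N-1}\frac{c_{jl}(w)}{k^{l/2}}\\
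&+O\big(k^{(\n-\g-N)/2}\big).
\end{align*}
The leading coefficients are the constants
$$c_{j0}=\frac{\dim(V_\varpi)}{|G_{\pi(x)}|}\,\frac{1}{\pi^{\n}}
\sqrt{\frac{(2\pi)^{\n+\g}}{2^{\g}}}\;
\chi_\varpi(g_j)\,\Xi_\Lambda(x_j)\,f_\lambda(x_j).$$
\end{description}
\end{thm}

For the trivial group, $Q(w)=\|p_w\|^2+i\,p_w\cdot q_w$, and we recover
the action-free expansion of \cite{dp} and \cite{p-note}.

\begin{cor}
Off $S^1\cdot\Lambda$ one has $u_k=O(k^{-\infty})$. If
$x\in S^1\cdot\Lambda$, then $u_k(x+w/\sqrt k)$ has a complete expansion
in descending powers of $k^{1/2}$, with leading term
$$\Big(\frac{2k}{\pi}\Big)^{\n/2}\sum_{j}h_j^{-k}\,f_\lambda(x_j)\,
e^{-\|w_j^\perp\|^2-i\omega(w_j^\perp,w_j^{\parallel})}.$$
Here $w_j^\perp$ and $w_j^{\parallel}$ are the components of $w_j$
normal and tangent to $\Lambda$.
\end{cor}

\begin{exmp}
Take $M=\mathbb{P}^1$, $X=S^3$, $\Lambda=\{(\cos t,\sin t)\}$ and
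$f_\lambda=1$, and let $e^{i\vartheta}\in G=S^1$ act by
$(e^{i\vartheta}z_0,e^{-i\vartheta}z_1)$. One has
$u_k(z)=\frac{k+1}{\pi}\int_0^{2\pi}(z_0\cos t+z_1\sin t)^k\,dt$.
For $k$ divisible by $4$, this gives
$$u_{k,0}(z)=\frac{2(k+1)}{2^k}\binom{k}{k/2}\binom{k/2}{k/4}
(z_0z_1)^{k/2}.$$
At the point of $\Lambda$ with $t=\pi/4+q/\sqrt k$, the limit is
$(4\sqrt2/\pi)\,e^{-q^2}$. Theorem \ref{thm:main} predicts the same
value, since $r_x=8$, $h_j^4=1$, $|G_m|=2$, $\Veff=\pi$, $A=1$ and
$Q(iq)=q^2$.

We note that the expression for $S$ displayed in \S 3 of the arXiv text
of \cite{dp} would give $q^2/4$ here, so it should be replaced by the
real part of $Q$. The theorem as stated in \cite{dp} asserts only the
existence of $S$ and $P$, and is not affected.
\end{exmp}

\section{Preliminaries}

In this section we describe $u_k$ uniformly on $X$ (Proposition
\ref{prop:wkb}), and deduce statement i) of Theorem \ref{thm:main}. The
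group does not appear until \S\ref{subsec:equiv}. For sections,
$\|\cdot\|$ and $\|\cdot\|_\infty$ are the $L^2$ and supremum norms, and
$\Pi_k$ is the orthogonal projector onto $\mathcal{H}_k$.

\subsection{Three facts from complex analysis.}

A function or form is called \emph{flat} along a submanifold if it
vanishes there to infinite order.

\begin{lem}\label{lem:standard}
\begin{description}
\item[i):] Let $\ell\subseteq M$ be a real $\n$-dimensional submanifold
with $T\ell\cap JT\ell=0$. Every point of $\ell$ has a neighbourhood $U$
such that any $f\in\mathcal{C}^\infty(\ell\cap U)$ extends to some
$a\in\mathcal{C}^\infty(U)$ with $\dbar a$ flat along $\ell$. If $f$ has
compact support, $a$ can be chosen with compact support in any
neighbourhood of $\mathrm{supp}(f)$.
\item[ii):] There is $C>0$ such that, for all large $k$ and all smooth
sections $v$ of $L^{\otimes k}$,
\begin{align}
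\|v-\Pi_kv\|&\le C\,\|\dbar v\|,\label{eqn:hormander}\\
\|v\|_\infty&\le C\,\big(k^{\n}\|v\|+\|\dbar v\|_\infty\big).
\label{eqn:sup}
\end{align}
\end{description}
\end{lem}

\begin{proof}
If $\ell$ is open in $\R^{\n}\subseteq\C^{\n}$, Borel's lemma gives a
function $a(\varsigma+i\eta)$ whose Taylor series in $\eta$ is
$\sum_\beta\partial^\beta f(\varsigma)(i\eta)^\beta/\beta!$. A cut-off
equal to $1$ near $\mathrm{supp}(f)$ does not change this series. For
general $\ell$, extend a local parametrization in this way. Along
$\R^{\n}$ the differential of the extension is complex linear and
invertible. We obtain a chart that straightens $\ell$ and is
holomorphic to infinite order along it, and i) follows.

Inequality (\ref{eqn:hormander}) is H\"{o}rmander's estimate \cite{hor}
for the positive bundle $L^{\otimes k}\otimes K_M^{-1}$; see
\cite{dem}, Chapter VIII, \S 6. It holds even with $Ck^{-1/2}$ in place
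of $C$.

For (\ref{eqn:sup}), use a fixed finite family of holomorphic charts and
frames $e$, and write $v=Fe^{\otimes k}$. On a coordinate ball $B$ of
radius $1/k$, the weight $|e|^k$ varies by a bounded factor. Apply the
Cauchy-Pompeiu formula on the discs centered at the center of $B$, and
average. This bounds $|F|$ at the center by the mean of $|F|$ over $B$
plus $C\sup_B|\dbar F|$. Since $B$ has volume of order $k^{-2\n}$, the
Cauchy-Schwarz inequality gives (\ref{eqn:sup}).
\end{proof}

\subsection{The Gaussian section attached to a Legendrian submanifold.}

Since $\Lambda$ is Legendrian, $\pi|_\Lambda$ is a Lagrangian immersion.
Thus a small open piece $\Lambda_0\subseteq\Lambda$ around any given
point is mapped diffeomorphically onto a closed Lagrangian submanifold
$\ell$ of a holomorphic coordinate patch $U$, and $JT\ell=T\ell^\perp$.
We identify functions on $\Lambda_0$ and on $\ell$. From now on, flat
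means flat along $\ell$.

\begin{lem}\label{lem:phase}
After shrinking $U$ and $\Lambda_0$, there are a nowhere vanishing
smooth section $\sigma$ of $L$ over $U$ and a submersion
$\tau:U\to\R^{\n}$ with $\tau^{-1}(0)=\ell$, such that:
\begin{description}
\item[i):] $\sigma=1$ on $\Lambda_0$, and $\dbar\sigma$ is flat;
\item[ii):] $|\sigma|^2=e^{-\phi}$ with $\phi=\|\tau\|^2$, and
$\|d\tau(v)\|^2=2\|v^\perp\|^2$ at points of $\ell$, where $v^\perp$ is
the component of $v$ normal to $\ell$;
\item[iii):] as forms on $\pi^{-1}(U)$,
$d\sigma/\sigma=i\alpha-\partial\phi$ up to a flat form.
\end{description}
\end{lem}

\begin{proof}
The condition $\sigma=1$ on $\Lambda_0$ defines a unit section of $L$
over $\ell$. Extend it by Lemma \ref{lem:standard} i), in a holomorphic
frame, and put $\phi=-\log|\sigma|^2$. We have
$d\sigma/\sigma=i\alpha+\gamma$, where $\gamma=\nabla\sigma/\sigma$ is a
form on $U$. Its $(0,1)$ part is flat, and
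$\gamma+\overline\gamma=-d\phi$. This gives iii).

Both $d\sigma$ and $\alpha$ vanish on $T\Lambda_0$, so $\gamma$ vanishes
on $T\ell$. Along $\ell$ the form $\gamma$ is complex linear, so it
vanishes on $JT\ell$ too. Hence $\phi$ and $d\phi$ vanish along $\ell$,
and the Hessian $\phi''$ has $T\ell$ in its kernel. Differentiating
iii), we get $\frac i2\partial\dbar\phi=\omega$ along $\ell$, that is,
$\phi''(v,v)+\phi''(Jv,Jv)=4\|v\|^2$. Therefore
$\phi''(v,v)=4\|v^\perp\|^2$.

In real coordinates $(\varsigma,\eta)$ with $\ell=\{\eta=0\}$, Taylor's
formula now gives $\phi=\eta\cdot B\eta$ for a smooth symmetric matrix
$B$, positive definite near $\ell$. Take $\tau=B^{1/2}\eta$.
\end{proof}

Let $z_1,\dots,z_{\n}$ be the holomorphic coordinates on $U$. Since
$T\ell\cap JT\ell=0$, the forms
$dz_1,\dots,dz_{\n},d\tau_1,\dots,d\tau_{\n}$ are a basis of
$T^*M\otimes\C$ along $\ell$. Shrinking once more, we assume that they
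are a basis throughout $U$, that $(\varsigma,\tau)$ identifies $U$ with
a product of balls, and that Lemma \ref{lem:standard} i) holds on $U$.
For $a\in\mathcal{C}^\infty_c(U)$, the section $a\sigma^k$ is extended
to $M$ by zero.

The next lemma is the main step.

\begin{lem}\label{lem:pairing}
For every $a\in\mathcal{C}^\infty_c(U)$ there are functions
$D_0a,D_1a,\ldots\in\mathcal{C}^\infty_c(\ell)$, with $D_0a=a|_\ell$,
such that for every $N\ge1$
$$\Big(\frac{2k}{\pi}\Big)^{\n/2}(s,a\sigma^k)
=\sum_{l=0}^{N-1}k^{-l}\int_{\Lambda_0}s\,\overline{D_la}\;\dens
+O\big(k^{-N}\|s\|_\infty\big),$$
uniformly in $k\ge1$ and $s\in\mathcal{H}_k$.
\end{lem}

\begin{proof}
Define complex vector fields $Y_1,\dots,Y_{\n}$ by $Y_\nu z_\mu=0$ and
$Y_\nu\tau_\mu=\delta_{\nu\mu}$. They are of type $(0,1)$. Put
$dz=dz_1\wedge\dots\wedge dz_{\n}$, orient the fibres of $\tau$ by
$\varsigma$, and for $H\in\mathcal{C}^\infty_c(U)$ set
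$$I_H(y)=\int_{\tau=y}H\,dz\qquad(y\in\R^{\n}).$$
We have $d(H\,dz)=\sum_\nu(Y_\nu H)\,d\tau_\nu\wedge dz$. By Cartan's
formula for $\partial/\partial\tau_\nu$ and Stokes' theorem on the
fibre,
\begin{equation}\label{eqn:stokes}
\partial I_H/\partial y_\nu=I_{Y_\nu H}.
\end{equation}
As $dz$ does not vanish on the fibres, there is a nowhere vanishing
smooth function $\rho$ such that
$\int_UH\,dV=\int_{\R^{\n}}I_{\rho H}(y)\,dy$ for all $H$. By Lemma
\ref{lem:phase} ii), $\rho\,dz=2^{-\n/2}\,\dens$ on $\ell$.

Let $F=s/\sigma^k$, a function on $U$, and let $b=\rho\,\overline a$.
Then
\begin{equation}\label{eqn:fubini}
(s,a\sigma^k)=\int_{\R^{\n}}I_{Fb}(y)\,e^{-k\|y\|^2}\,dy .
\end{equation}
Since $s$ is holomorphic, $Y_\nu F=-k\,\gamma(Y_\nu)\,F$, and
$\gamma(Y_\nu)$ is flat. Hence for any multi-index $\beta$
$$Y^\beta(Fb)=F\cdot\Big(Y^\beta b+\sum_{l=1}^{|\beta|}k^l\,b_{\beta l}\Big),$$
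where the $b_{\beta l}\in\mathcal{C}^\infty_c(U)$ are flat and
independent of $k$ and $s$. Now
$|F|\le\|s\|_\infty e^{k\|\tau\|^2/2}$, while
$k^l|b_{\beta l}|\le C(k\|\tau\|^2)^l\le C'e^{k\|\tau\|^2/4}$. Moreover,
$F=s$ on $\Lambda_0$. So (\ref{eqn:stokes}) gives
\begin{gather*}
\partial^\beta I_{Fb}(0)=2^{-\n/2}\int_{\Lambda_0}s\,\rho^{-1}\,Y^\beta b\;\dens,\\
|\partial^\beta I_{Fb}(y)|\le C_\beta\,\|s\|_\infty\,e^{3k\|y\|^2/4}.
\end{gather*}

In (\ref{eqn:fubini}), replace $I_{Fb}$ by its Taylor polynomial of
degree $2N-1$ at $0$. The error is at most
$$C\,\|s\|_\infty\int_{\R^{\n}}\|y\|^{2N}e^{-k\|y\|^2/4}\,dy
=C'\,k^{-N-\n/2}\,\|s\|_\infty .$$
Monomials of odd degree integrate to zero. The remaining ones give the
stated formula, with
$$\overline{D_la}=\sum_{|\beta|=2l}\frac{1}{\pi^{\n/2}\,\beta!}
\Big(\int_{\R^{\n}}y^\beta e^{-\|y\|^2}dy\Big)\,
\rho^{-1}\,Y^\beta(\rho\,\overline a)\big|_\ell .\qedhere$$
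\end{proof}

\subsection{The action-free setting.}

\begin{prop}\label{prop:wkb}
Suppose that $f_\lambda$ has compact support in $\Lambda_0$. There are
$a_0,a_1,\ldots\in\mathcal{C}^\infty_c(U)$, with $a_0|_\ell=f_\lambda$,
such that for every $N$, uniformly on $X$,
$$u_k=\Big(\frac{2k}{\pi}\Big)^{\n/2}\sum_{l=0}^{N-1}k^{-l}a_l\,\sigma^k
+O\big(k^{\n/2-N}\big).$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:standard} i), we can choose
$a_l\in\mathcal{C}^\infty_c(U)$ recursively, with $\dbar a_l$ flat and
$$a_0|_\ell=f_\lambda,\qquad
a_l|_\ell=-\sum_{\nu=1}^{l}D_\nu a_{l-\nu}\quad(l\ge1).$$
Let $e_k$ be the difference between $u_k$ and the $N$-term sum in the
statement. By (\ref{eqn:def-uk}), Lemma \ref{lem:pairing} and the choice
of the $a_l$,
\begin{equation}\label{eqn:weak}
|(s,e_k)|\le C\,k^{-N}\|s\|_\infty\qquad(s\in\mathcal{H}_k).
\end{equation}
Also, $\dbar e_k$ is a finite sum of terms each of which is a power of
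$k$, times a fixed compactly supported flat form, times $\sigma^k$.
Since $|\sigma^k|=e^{-k\|\tau\|^2/2}$, it follows that
$\|\dbar e_k\|_\infty=O(k^{-\infty})$.

Take $s=\Pi_ke_k$ in (\ref{eqn:weak}). By (\ref{eqn:sup}),
$\|s\|^2=(s,e_k)\le Ck^{\n-N}\|s\|$. Together with
(\ref{eqn:hormander}), this gives $\|e_k\|=O(k^{\n-N})$, and then
(\ref{eqn:sup}) gives $\|e_k\|_\infty=O(k^{2\n-N})$. Finally, apply this
bound with $N+2\n$ in place of $N$. The additional terms in the sum are
$O(k^{\n/2-N})$, because $|\sigma|\le1$.
\end{proof}

\subsection{The equivariant setting.}\label{subsec:equiv}

From here on, the hypotheses of Theorem \ref{thm:main} are in force.
Since $\alpha$ is $G$-invariant, $\Phi$ is equivariant, and Cartan's
formula gives
\begin{equation}\label{eqn:moment}
d\Phi^\xi=-2\,\omega(\xi_M,\cdot).
\end{equation}

\begin{lem}\label{lem:geometry}
Let $x\in\Lambda'$ and $m=\pi(x)$.
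\begin{description}
\item[i):] $\mathfrak{g}_M(m)$ is isotropic, and
$\xi_M(m)\in T_x\Lambda$ only for $\xi=0$.
\item[ii):] $T_x\Lambda'=\{v\in T_x\Lambda:
\omega(\xi_M(m),v)=0\text{ for all }\xi\in\mathfrak{g}\}$.
\item[iii):] Any point of $X'$ is carried into $\Lambda$ by only
finitely many elements of $S^1\times G$.
\end{description}
\end{lem}

\begin{proof}
The hypotheses imply that $d\Phi:T_x\Lambda\to\mathfrak{g}^*$ is onto,
with kernel $T_x\Lambda'$. By (\ref{eqn:moment}), this gives ii). If
$\xi_M(m)$ lies in the Lagrangian subspace $T_x\Lambda$, then
$d\Phi^\xi$ vanishes on $T_x\Lambda$, so $\xi=0$. Isotropy follows from
(\ref{eqn:moment}), since $\Phi$ vanishes on $G\cdot m$.

If $c\,\partial/\partial\theta+\xi_X(x)\in T_x\Lambda$, applying
$\alpha$ gives $c=0$, and then $\xi=0$ by i). This holds at every point
of $\Lambda'$, so the elements in iii) are isolated. They also form a
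compact set.
\end{proof}

In Definition \ref{defn:main}, part i) of the lemma accounts for the
finiteness of $G_m$, the direct sum decomposition and the injectivity of
$R$. The matrix $T$ exists because $R$ is injective, and the symmetry of
$R^tTR$ expresses isotropy.

Theorem \ref{thm:main} is linear in $f_\lambda$. By a partition of unity
on $\Lambda$, we may therefore assume that $f_\lambda$ has compact
support in a piece $\Lambda_0$ as above. Then (\ref{eqn:def-ukw}) and
Proposition \ref{prop:wkb} give, uniformly in $y\in X$,
\begin{equation}\label{eqn:reduction}
u_{k,\varpi}(y)=\dim(V_\varpi)\Big(\frac{2k}{\pi}\Big)^{\n/2}
\sum_{l=0}^{N-1}k^{-l}\,\mathcal{J}_k(a_l,y)+O\big(k^{\n/2-N}\big),
\end{equation}
where
$$\mathcal{J}_k(a,y)=\int_G\chi_\varpi(g)\,(a\sigma^k)(g\cdot y)\,dg .$$

\begin{lem}\label{lem:localize}
Let $a\in\mathcal{C}^\infty_c(U)$, $x\in X$ and $g_0\in G$, and suppose
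that $g_0\cdot x\notin S^1\cdot(\Lambda_0\cap X')$. There are
neighbourhoods $E$ of $g_0$ and $W$ of $x$ such that, for every
$b\in\mathcal{C}^\infty_c(E)$ and uniformly for $y\in W$,
$$\int_Gb(g)\,(a\sigma^k)(g\cdot y)\,dg=O(k^{-\infty}).$$
\end{lem}

\begin{proof}
Let $m_0=\pi(g_0\cdot x)$. If $m_0\notin\ell$, then either
$m_0\notin\mathrm{supp}(a)$ or $|\sigma(m_0)|<1$, and the integrand is
exponentially small.

If $m_0\in\ell$, then $\Phi^\xi(m_0)\ne0$ for some $\xi$. By Lemma
\ref{lem:phase} iii), $\xi_X\sigma/\sigma=i\Phi^\xi(m_0)\neq0$ at
$g_0\cdot x$. Near this point we can write
$$\sigma^k=\frac1k\,\frac{\sigma}{\xi_X\sigma}\,\xi_X(\sigma^k).$$
Applying $\xi_X$ at $g\cdot y$ amounts to differentiating along the flow
$g\mapsto e^{t\xi}g$, which preserves $dg$. Integrate by parts
repeatedly, and use $|\sigma|\le1$.
\end{proof}

If $x\notin(S^1\times G)\cdot\Lambda'$, the lemma applies to every
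$g_0$. By a partition of unity on $G$, each $\mathcal{J}_k(a_l,x)$ is
then $O(k^{-\infty})$. In view of (\ref{eqn:reduction}), this proves
statement i) of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}.}

It remains to prove ii). Let $x\in(S^1\times G)\cdot\Lambda'$ and
$m=\pi(x)$, and fix $a\in\mathcal{C}^\infty_c(U)$. Lemma
\ref{lem:localize} applies to every $g_0$ except the $g_j$ with
$x_j\in\Lambda_0$. These $g_j$ are distinct, since $\pi$ is injective on
$\Lambda_0$. Up to $O(k^{-\infty})$, therefore,
$\mathcal{J}_k(a,x+w/\sqrt k)$ is a sum of integrals cut off to fixed
small neighbourhoods of these $g_j$.

Fix one such $j$, put $m_j=\pi(x_j)$, and use the identifications of
Definition \ref{defn:main} iii) at $x_j$. Set
$x_j+w_j=(h_j,g_j)\cdot(x+w)$. The action preserves $\alpha$, so
(\ref{eqn:heis}) also holds at $x_j$. To lighten the notation, we write
$w$ for $w_j$ and $Q$ for $Q_{x_j}$. For small $\xi$ and $w$, let
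$$\Psi(\xi,w)=-\log\sigma\big(e^{\xi}\cdot(x_j+w)\big),\qquad\Psi(0,0)=0 .$$
Substituting $g=e^\xi g_j$, we find that the $j$-th integral is
\begin{equation}\label{eqn:jth}
h_j^{-k}\int_{\R^{\g}}e^{-k\Psi(\xi,w/\sqrt k)}\;b(\xi,w/\sqrt k)\,d\xi,
\end{equation}
where $b$ is smooth and supported in a small ball in $\xi$. The orbit
map $G\to G\cdot m_j$ is a covering of degree $|G_m|$ onto a manifold of
volume $\Veff(m_j)$. The Haar density at $\xi=0$ is thus
$d\xi/(|G_m|\,\Veff(m_j))$, and
\begin{equation}\label{eqn:b0}
b(0,0)=\frac{\chi_\varpi(g_j)\,a(m_j)}{|G_m|\,\Veff(m_j)} .
\end{equation}

\begin{lem}\label{lem:hessian}
$\Psi=\Psi_2+O(\|\xi\|^3+\|w\|^3)$, where
$$\Psi_2(\xi,w)=p_w\cdot w+2\,R\xi\cdot w+\xi\cdot A\xi .$$
In particular, $\Re\,\Psi_2=\|p_w+R\xi\|^2$.
\end{lem}

\begin{proof}
We compute modulo third order terms. Let $v=\xi_M(m_j)=R\xi+iTR\xi$.
By Lemma \ref{lem:phase} iii), $\Psi$ is the integral of
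$\partial\phi-i\alpha$ along the path $t\mapsto x_j+tw$, followed by the
path $t\mapsto e^{t\xi}\cdot(x_j+w)$, with $0\le t\le1$ in both.

Take holomorphic coordinates $z=p+iq$ centered at $m_j$ that induce the
chosen identification of $T_{m_j}M$ with $\C^{\n}$. By Lemma
\ref{lem:phase} ii), $\phi=2\|p\|^2+O(\|z\|^3)$, so
$\partial\phi=2\,p\cdot dz+O(\|z\|^2)$. Up to second order errors in
$\mathcal{C}^1$ norm, the two paths project to $tw$ and $w+tv$. Hence
$$\int\partial\phi=p_w\cdot w+(2p_w+p_v)\cdot v .$$

The first path does not contribute to $\int\alpha$, by
(\ref{eqn:heis}). Along the second, $\alpha(\xi_X)=\Phi^\xi$ is
constant. By (\ref{eqn:moment}) its value is $-2\,\omega(v,w)$, where
$\omega(v,w)=p_v\cdot q_w-q_v\cdot p_w$. Since
$p_w\cdot v+i\,\omega(v,w)=p_v\cdot w$, we conclude that
$\Psi=p_w\cdot w+2\,p_v\cdot w+p_v\cdot v$. Finally, $p_v=R\xi$ and
$p_v\cdot v=\xi\cdot A\xi$.
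\end{proof}

Completing the square, we obtain
\begin{equation}\label{eqn:square}
\Psi_2(\xi,w)=Q(w)+(\xi-\xi_w)\cdot A(\xi-\xi_w),\qquad
\xi_w=-A^{-1}R^tw\in\C^{\g}.
\end{equation}

Now put $t=k^{-1/2}$ and replace $\xi$ by $t\xi$. Then (\ref{eqn:jth})
becomes $h_j^{-k}k^{-\g/2}K(t,w)$, with
$$K(t,w)=\int_{\R^{\g}}e^{-t^{-2}\Psi(t\xi,tw)}\;b(t\xi,tw)\,d\xi .$$

\begin{lem}\label{lem:laplace}
There are polynomials $\kappa_l$, with
$\kappa_0=\pi^{\g/2}\det(A)^{-1/2}\,b(0,0)$, such that for every $N$ and
uniformly for bounded $w$
$$K(t,w)=e^{-Q(w)}\sum_{l=0}^{N-1}t^l\,\kappa_l(w)+O(t^N).$$
\end{lem}

\begin{proof}
Since $\Psi$ vanishes to second order at the origin,
$$t^{-2}\Psi(t\xi,tw)=\int_0^1(1-\epsilon)\,
\Psi''_{(\epsilon t\xi,\epsilon tw)}\big((\xi,w),(\xi,w)\big)\,d\epsilon .$$
This is smooth across $t=0$, where it equals $\Psi_2$. On the support of
the integrand of $K$, its $t$-derivatives are bounded by polynomials in
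$\|\xi\|$. By Lemma \ref{lem:hessian} and the injectivity of $R$, its
real part is at least $c\|\xi\|^2-C\|w\|^2$ there, with $c>0$, provided
$t$ is small and the cut-off near $g_j$ was chosen with small support.

For bounded $w$, every $t$-derivative of the integrand is therefore
dominated by a polynomial in $\|\xi\|$ times $e^{-c\|\xi\|^2}$. So $K$
is smooth in $t$ near $0$, with uniformly bounded derivatives, and
Taylor's formula applies. Each Taylor coefficient is the integral of
$e^{-\Psi_2}$ times a polynomial in $(\xi,w)$. By (\ref{eqn:square}) and
a shift of the contour by $\xi_w$, it equals $e^{-Q(w)}$ times a
polynomial in $w$. The value of $\kappa_0$ comes from
$\int_{\R^{\g}} e^{-\xi\cdot A\xi}d\xi=\pi^{\g/2}\det(A)^{-1/2}$.
\end{proof}

Apply this lemma to each $a_l$ in (\ref{eqn:reduction}), taking as many
terms there as needed. We obtain the expansion of Theorem
\ref{thm:main} ii), with $Q_{x_j}(w_j)$ in the exponent. Since
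$a_0(m_j)=f_\lambda(x_j)$, formula (\ref{eqn:b0}) gives
$$c_{j0}=\frac{\dim(V_\varpi)}{|G_m|}\Big(\frac2\pi\Big)^{\n/2}\pi^{\g/2}\,
\chi_\varpi(g_j)\,\Xi_\Lambda(x_j)\,f_\lambda(x_j),$$
which is the stated constant. The indices with $x_j\notin\Lambda_0$
contribute nothing, in agreement with $f_\lambda(x_j)=0$.

We still have to identify the real part of $Q$. The following applies at
any point $y\in\Lambda'$.

\begin{lem}\label{lem:positive}
$\Re\,Q_y\ge0$, and $\Re\,Q_y(w)=0$ if and only if
$w\in\tilde T_{\Lambda'}(y)$.
\end{lem}

\begin{proof}
Write $\xi_w=\xi_1+i\xi_2$ with $\xi_1,\xi_2$ real. Taking real parts in
(\ref{eqn:square}) at $\xi=\xi_1$, we get
$$\Re\,Q_y(w)=\|p_w+R\xi_1\|^2+\|R\xi_2\|^2 .$$
This vanishes exactly when some real $\xi$ satisfies $p_w+R\xi=0$ and
$R^tw+A\xi=0$. In terms of $v=w+\xi_M(\pi(y))$, these conditions read
$p_v=0$ and $R^tv=0$. The first says that $v\in T_y\Lambda$. Given this,
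the second says that $\omega(\eta_M(\pi(y)),v)=R\eta\cdot q_v$ vanishes
for all $\eta\in\mathfrak{g}$. By Lemma \ref{lem:geometry} ii), the two
together mean that $v\in T_y\Lambda'$.
\end{proof}

A nonnegative quadratic form is unchanged by adding a null vector to its
argument. Hence $\Re\,Q_y(w)=\Re\,Q_y(w')$, and $\Re\,Q_y$ is positive
definite on the complement $\tilde N_\Lambda(y)$ of its null space. Let
$S$ be this restriction, and let $P=\Im\,Q$. Theorem \ref{thm:main} is
now proved.\qed

\end{document}
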